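\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\gs}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lem}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{eg}[definition]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Regularization with prescribed symmetries]{Optimal regularization processes with prescribed symmetries}
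\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the symmetries that a regularization of Schwartz distributions on a manifold can have. An arbitrary family of locally defined diffeomorphisms commutes with an optimal regularization process, in the sense of Dave, H\"ormann and Kunzinger, if and only if it preserves a generalized Riemannian metric. For an action of a Lie group or of a countable group, this happens exactly when all derivatives grow subpolynomially along orbit segments in compact sets. In particular, every Riemannian manifold, complete or not, carries a process that commutes with all local isometries and preserves Sobolev wavefront sets. Some admissible groups preserve no continuous Riemannian metric, whereas Lorentz invariance is impossible.\medskip

\noindent{\em 2020 Mathematics Subject Classification:} 46F30, 46T30, 58J40, 35A27, 37C85

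\noindent{\em Keywords:} regularization of distributions, wave equation, generalized metrics, growth of derivatives
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine which symmetries a regularization of distributions on a smooth manifold $M$ can have. The regularizations in question are nets of smoothing operators that reproduce smooth functions to infinite order, and from which the support and the wavefront set of a distribution can be recovered. Such a net embeds $\D'(M)$ into the special Colombeau algebra $\gs(M)$. A diffeomorphism is a symmetry if it commutes with this embedding.

Some restriction on the symmetries is unavoidable. No embedding commutes with differentiation in all charts (\cite[Remark 3]{DD}), and the usual mollifier embedding does not commute with dilations (\cite{KS1}). In the positive direction, Dave \cite{D} obtained isometry invariant embeddings on closed Riemannian manifolds. Dave, H\"ormann and Kunzinger \cite[Th.\ 3.11]{DHK} then used the wave equation to construct, on any orientable complete Riemannian manifold, what they call an optimal regularization process. Its embedding preserves wavefront sets and commutes with the global isometries. In \cite{DHK2} they treat globally hyperbolic space-times by means of an auxiliary complete Riemannian metric, and the invariance obtained is under the isometries of that metric. The detection of Sobolev and H\"older regularity by growth rates of regularizations is studied in \cite{D,D2,PSV}.

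We replace the sufficient condition of \cite{DHK} by a necessary and sufficient one. Let $M$ be any manifold and $\Gamma$ any set of diffeomorphisms between open subsets of $M$. Our main result (Theorem \ref{main}) is that \emph{some optimal regularization process commutes with $\Gamma$ if and only if $\Gamma$ preserves a generalized Riemannian metric}. For actions of Lie groups, countable groups included, the condition takes a dynamical form (Theorem \ref{growth}): \emph{all derivatives must grow more slowly than every power of the word length, along orbit segments that stay in a compact set}. For a smooth metric we recover the theorem of \cite{DHK} without completeness or orientability, with local isometries, and with exact preservation of Sobolev wavefront sets (Theorem \ref{riem}). The converse that \cite{DHK} might suggest, namely that the symmetries always preserve a smooth Riemannian metric, is true for transitive actions (Corollary \ref{isotropy}) and false in general (Example \ref{skew}).

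The paper proceeds as follows. The rest of this introduction sets up notation. Section \ref{wavesec} takes up the wave operators of \cite{CGT,DHK} and estimates their dependence on the metric. Section \ref{embsec} passes from metrics to regularizations and back, and proves the main theorem. Section \ref{groupsec} treats group actions.

Manifolds are Hausdorff, second countable and without boundary, and $n=\dim M\ge1$. On each manifold we fix an auxiliary complete metric $g_0$, which is used for distances and $C^k$-norms. The space $\D'(M)$ is the dual of the compactly supported smooth densities, and $\jb\xi=(1+|\xi|^2)^{1/2}$.

A net $(u_\eps)_{\eps\in(0,1]}$ of smooth sections of a vector bundle is \emph{moderate} if each norm $\|u_\eps\|_{C^k(K)}$, $K$ compact, is $O(\eps^{-N})$ for some $N$. It is \emph{negligible} if each of these norms is $O(\eps^m)$ for all $m$. For a moderate net it suffices to test negligibility with $k=0$ (\cite[Th.\ 1.2.3]{GKOS}), and we use this without comment. The algebra $\gs(M)$ consists of the moderate nets of functions modulo the negligible ones. We do not require smoothness in $\eps$, which makes no difference to the results (Remark \ref{smoothpar}). In a chart, $(x_0,\xi_0)\notin\WF_g([u_\eps])$ means that there are $\varphi\in\D$ with $\varphi(x_0)=1$, a conic neighborhood $V$ of $\xi_0$ and a number $N$ such that
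\begin{equation}\label{wfg}
\sup_{\xi\in V}\jb\xi^l|\widehat{\varphi u_\eps}(\xi)|=O(\eps^{-N})\qquad\text{for all } l .
\end{equation}

An inequality between nets on a compact set is always meant for $\eps$ below a threshold, which may depend on that set and on the other data. Accordingly, a net need only be specified on each compact set for small $\eps$. Two operations will recur.
\begin{enumerate}
\item[(a)] \emph{Reparametrization} replaces $u_\eps$ by $u_{\eps^\delta}$, $\delta>0$. It preserves moderateness and negligibility, and multiplies all exponents by $\delta$.
\item[(b)] Given nets $u_1,u_2,\dots$, each subject to finitely many inequalities, a \emph{diagonal net} is $u_{j(\eps),\eps}$. Here $j(\eps)\to\infty$ so slowly that all inequalities with index at most $j(\eps)$ hold at $\eps$.
\end{enumerate}

A \emph{generalized Riemannian metric} is a net $g=(g_\eps)$ of Riemannian metrics such that $(g_\eps)$ and $(g_\eps^{-1})$ are moderate. This is the positive definite case of the notion in \cite{KS2}. We call $g$ \emph{tame} if there is one $\sigma>0$ with
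\[
\|g_\eps^{\pm1}\|_{C^k(K)}=O(\eps^{-\sigma(k+1)})\qquad\text{for all } k \text{ and all compact } K .
\]
Bounds of this form survive sums, products, and real powers of nets bounded below by a fixed power of $\eps$, with a larger $\sigma$. A \emph{local transformation} is a diffeomorphism $f:U\to U'$ between open subsets of $M$. It \emph{preserves} $g$ if $f^*g_\eps-g_\eps$ is negligible on $U$.

\section{The wave equation for a varying metric}\label{wavesec}

In this section $X$ is a manifold of dimension $d$. Later it will be $M$ or the cosphere bundle of $M$. Fix real even functions $F\in\mathcal S(\R)$ and $\phi\in\D((-1,1))$, both equal to $1$ near $0$. For $0<\tau\le1$ put
\[
F^\tau(\lambda)=\frac1{2\pi}\int\phi(\tau s)\hat F(s)\cos(s\lambda)\,ds .
\]
Then $F^\tau-F=O(\tau^m)$ in $\mathcal S(\R)$ for every $m$. Given a Riemannian metric $g$ on $X$, let $\Delta\ge0$ be the Friedrichs extension of its Laplacian. For $0<h\le1$ set
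\[
W(g,h,\tau)=F^\tau(h\sqrt\Delta)=\frac1{2\pi}\int\phi(\tau s)\hat F(s)\cos(hs\sqrt\Delta)\,ds .
\]
By local elliptic regularity this operator has a smooth kernel $\K(x,y)$. We regard kernels as functions in $x$ and densities in $y$.

\begin{lem}\label{local}
Suppose that the closed $g$-ball $B$ of radius $h/\tau$ about $x$ is compact. Then $\K(x,\cdot)$ is supported in $B$ and is determined by $g$ on any neighborhood of $B$.
\end{lem}
\begin{proof}
Let $u\in\D(X)$ be supported close to $x$. Change $g$ to a complete metric outside a neighborhood of $B$, and solve the wave equation with Cauchy data $(u,0)$. By finite propagation speed (\cite{CGT}), for $|s|\le h/\tau$ the solution is supported within distance $|s|$ of $\supp u$, and depends only on the metric there. It is smooth and compactly supported, so it lies in the domain of $\Delta$ and equals $\cos(s\sqrt\Delta)u$. Now let $u$ tend to the point mass at $x$, and use the symmetry of the kernel with respect to the Riemannian volume.
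\end{proof}

Suppose that $g_\eps\ge\eps^Dg_0$ on compact sets and that $r_\eps=\eps^{-D/2}h/\tau\to0$. For $x$ in a compact set, the kernel of $W(g_\eps,h,\tau)$ then vanishes when $\dist(x,y)>r_\eps$. To study it near a point we may therefore \emph{transfer to the torus} $\TT^d=\R^d/2\pi\Z^d$. This means that we view a small chart as a subset of $\TT^d$ and replace $g_\eps$ by $\chi g_\eps+(1-\chi)e$, where $e$ is the flat metric and $\chi$ is a fixed cutoff.

On $\TT^d$ we use Lebesgue measure and the norms $\|u\|_{H^s_h}=\|\jb{hD}^su\|_{L^2}$, with $H^s=H^s_1$. We write
\begin{gather*}
\rho=\sqrt{\det g},\qquad a=\rho g^{-1},\qquad Q=\rho-h^2\partial_ia^{ij}\partial_j,\\
R=(1+h^2\Delta)^{-1}=Q^{-1}\rho,\qquad P=F(h\sqrt\Delta).
\end{gather*}
As $F$ is rapidly decreasing and constant near $0$, there is $\Phi\in\D(\R)$ with $\Phi(1/(1+\lambda^2))=F(\lambda)$. Since $R$ is self-adjoint on $L^2(\rho\,dx)$,
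\begin{equation}\label{Phi}
P=\frac1{2\pi}\int\hat\Phi(t)e^{itR}\,dt,\qquad \|e^{itR}\|_{L^2\to L^2}\le\Big(\frac{\sup\rho}{\inf\rho}\Big)^{1/2}.
\end{equation}

\begin{lem}\label{torus}
For each even $k\ge0$ there is $N$ with the following property. If $g$ is a metric on $\TT^d$ with $\|g^{\pm1}\|_{C^N}\le\Lambda$, where $\Lambda\ge2$, then $W=W(g,h,\tau)$ and $P$ satisfy
\begin{enumerate}
\item[(i)] $\|W\|_{H_h^{-k}\to H_h^k}\le C\Lambda^N$, and $\|W-P\|_{H_h^{-k}\to H_h^k}\le C_m\Lambda^N\tau^m$ for all $m$;
\item[(ii)] $\|P-1\|_{H^{k+2d}\to H^{2d}}\le C\Lambda^Nh^k$;
\item[(iii)] $\|P-P'\|_{L^2\to L^2}\le C\Lambda^N\|g-g'\|_{C^0}$, if $P'$ belongs to a second such metric $g'$.
\end{enumerate}
The constants are independent of $g,g',\Lambda,h,\tau$.
\end{lem}
\begin{proof}
The form of $Q$ is coercive, so
\begin{equation}\label{coercive}
\|Q^{-1}\|_{H_h^{-1}\to H_h^1}\le\|\rho^{-1}\|_\infty+\|a^{-1}\|_\infty .
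\end{equation}
Commuting derivatives through $Q$, and using duality, we find that $R:H_h^s\to H_h^{s+2}$ and its inverse have norms polynomial in $\Lambda$, for any given integer $s$. For even $s$, the norms $\|u\|_{H^s_h}$ and $\|(1+h^2\Delta)^{s/2}u\|_{L^2(\rho\,dx)}$ are therefore equivalent up to a factor $C\Lambda^N$. The spectral theorem now gives (i). It also gives (ii), by the same equivalence with $h=1$ and the bound $|F(h\lambda)-1|\le C|h\lambda|^k$. For (iii), use \eqref{Phi}, \eqref{coercive} and the identities
\begin{align*}
e^{itR}-e^{itR'}&=i\int_0^te^{i(t-t')R}(R-R')e^{it'R'}\,dt',\\
R-R'&=Q^{-1}(\rho-\rho')+Q^{-1}(Q'-Q)R' .\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{natural}
Let $g$ be a generalized Riemannian metric on $X$ with $g_\eps\ge\eps^Dg_0$ on compact sets. Let $L,\theta>0$ with $\theta+D/2<L$. Then the kernels $\K_\eps$ of $W(g_\eps,\eps^L,\eps^\theta)$ form a moderate net whose supports shrink locally uniformly to the diagonal. If $f:U\to U'$ preserves $g$, then $(f\times f)^*\K_\eps-\K_\eps$ is negligible on $U\times U$.
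\end{prop}
\begin{proof}
The statement on supports was noted above. After transfer to the torus, moderateness follows from Lemma \ref{torus}(i). By Lemma \ref{local}, the pulled back kernel is locally the one belonging to $f^*g_\eps$. On the torus, the difference of the two operators is negligible on $L^2$ by Lemma \ref{torus}(i),(iii), and moderate from $H^{-k}$ to $H^k$ for every $k$. By interpolation it is negligible from $H^{-k}$ to $H^k$ for every $k$.
\end{proof}

After reparametrization, any generalized metric behaves almost like a smooth one, up to a finite order on a given compact set. This leads to the following estimates.

\begin{prop}\label{finite}
Let $g$ be a generalized Riemannian metric on $X$ with $g_\eps\ge\eps g_0$ on compact sets. Let $K$ be compact, $k_0\in\mathbb N$, $1\le L\le2$ and $\eta>0$. If $\delta>0$ is small enough, then $W_\eps=W(g_{\eps^\delta},\eps^L,\eps^\delta)$ satisfies
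\begin{align}
\|W_\eps u\|_{C^k(K')}&\le\eps^{-Lk-\eta}\|u\|_{C^0(K'')}&&(0\le k\le k_0),\label{fin1}\\
\|W_\eps u-u\|_{C^0(K')}&\le\eps^{L(k-2d)-\eta}\|u\|_{C^k(K'')}&&(2d\le k\le k_0,\ k\text{ even}),\label{fin2}
\end{align}
for any compact $K'\subseteq K$ and any compact neighborhood $K''$ of $K'$. The threshold for $\eps$ is independent of $u$.
\end{prop}
\begin{proof}
Cover $K$ by finitely many charts and transfer to the torus. Lemma \ref{torus} applies, for the finitely many orders needed, with $h=\eps^L$ and $\Lambda=\eps^{-\delta N'}$, where $N'$ is independent of $\delta$. The germ of $W_\eps u$ at $x\in K'$ depends only on the restriction of $u$ to the ball of radius $h\eps^{-2\delta}$ about $x$. This restriction has $L^2$-norm at most $Ch^{d/2}\eps^{-\delta d}\|u\|_{C^0(K'')}$. Combine this with Lemma \ref{torus}(i) and the Sobolev inequality $\|v\|_{C^k}\le Ch^{-k-d/2}\|v\|_{H_h^{k+d}}$. We get \eqref{fin1} with the factor $C\Lambda^N\eps^{-\delta d}$ in place of $\eps^{-\eta}$, which suffices for small $\delta$. For \eqref{fin2}, multiply $u$ by a fixed cutoff and apply Lemma \ref{torus}(ii), noting that $W_\eps-P$ is negligible.
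\end{proof}

\section{Embeddings and their symmetries}\label{embsec}

Conditions (A)--(E) below are those of \cite[Def.\ 3.1]{DHK}. We add (F). Recall that $w$ is in $H^s$ at $(x_0,\xi_0)$ if $w=w_1+w_2$ with $w_1\in H^s_{\mathrm{cp}}$ and $(x_0,\xi_0)\notin\WF(w_2)$. Equivalently, $\int_V\jb\xi^{2s}|\widehat{\varphi w}|^2d\xi<\infty$ for some $\varphi$ and $V$ as in \eqref{wfg}; cf.\ \cite[Sec.\ 8.2]{H}.

\begin{definition}\label{optimal}
A net $(T_\eps)$ of properly supported smoothing operators on $M$ is an \emph{optimal regularization process} if the following hold for all $w\in\E'(M)$ and $u\in\D(M)$.
\begin{enumerate}
\item[(A)] $(T_\eps w)$ is moderate. Its class in $\gs(M)$ is denoted by $\iota_T(w)$.
\item[(B)] $T_\eps w\to w$ in $\D'(M)$.
\item[(C)] $\supp\iota_T(w)=\supp w$.
\item[(D)] $(T_\eps u-u)$ is negligible.
\item[(E)] $\WF_g(\iota_T(w))=\WF(w)$.
\end{enumerate}
It \emph{preserves Sobolev wavefront sets} if, in addition, for every $s\in\R$:
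\begin{enumerate}
\item[(F)] $w$ is in $H^s$ at $(x_0,\xi_0)$ if and only if $\int_V\jb\xi^{2s}|\widehat{\varphi T_\eps w}|^2d\xi=O(1)$ for some $\varphi$ and $V$ as in \eqref{wfg}.
\end{enumerate}
A net with (A) \emph{commutes} with a local transformation $f:U\to U'$ if $\iota_T(f^*w)=f^*\iota_T(w)$ in $\gs(U)$ for all $w\in\E'(U')$.
\end{definition}

As explained in \cite{DHK}, for an optimal process $\iota_T$ extends to an injective sheaf morphism $\D'\to\gs$, under which $C^\infty(M)$ is a subalgebra of $\gs(M)$.

\subsection{The regularization defined by a tame metric}
Let $g$ be a tame metric on $M$. Reparametrization does not change the transformations that preserve $g$. So we may assume that, after any transfer to the torus,
\begin{equation}\label{sigma}
\|g_\eps^{\pm1}\|_{C^k}+\|\rho^{\pm1}\|_{C^k}+\|a^{\pm1}\|_{C^k}=O(\eps^{-\sigma(k+1)}),\qquad\sigma=\tfrac1{100}.
\end{equation}
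Choose $\chi_\eps\in\D(M)$ equal to $1$ on any given compact set for small $\eps$, and define
\begin{equation}\label{Tdef}
T_\eps=\chi_\eps\,W(g_\eps,\eps,\sqrt\eps)\,\chi_\eps .
\end{equation}
The cutoffs serve only to make the support proper. Proposition \ref{natural} applies with $D=2\sigma$. By Lemma \ref{torus}(i), $T_\eps$ agrees locally, up to a negligible kernel, with the operator $P_\eps=F(\eps\sqrt{\Delta_{g_\eps}})$ on $\TT^n$. Let $t_\eps(\xi,\zeta)$, $\xi,\zeta\in\Z^n$, be the matrix of $P_\eps-1$ in the Fourier basis.

\begin{lem}\label{matrix}
For all $c>0$, $m\in\mathbb N$, $s\in\R$ and integers $k\ge0$,
\begin{gather}
|t_\eps(\xi,\zeta)|\le C\eps^m\jb\xi^{-m}\jb\zeta^{-m}\quad\text{if }|\xi-\zeta|\ge c\jb\zeta,\label{off}\\
\|P_\eps-1\|_{H^{s+2k}\to H^s}\le C\eps^k .\label{sob}
\end{gather}
\end{lem}
\begin{proof}
We first estimate commutators, in the manner of Beals \cite{B}. Let $\ad^\alpha$ denote the iterated commutator with coordinate derivatives. By \eqref{sigma} and \eqref{coercive},
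\[
\|Q^{-1}\|_{H_\eps^{-1}\to H_\eps^1}\le C\eps^{-\sigma},\qquad\|\ad^\alpha Q\|_{H_\eps^1\to H_\eps^{-1}}\le C\eps^{-\sigma(|\alpha|+1)} .
\]
The Leibniz rule gives $\|\ad^\alpha R\|\le C\eps^{-\sigma(2+3|\alpha|)}$ on $L^2$. By Duhamel's formula, $\ad^\alpha e^{itR}$ is a sum of $r$-fold time integrals, $r\le|\alpha|$. Each integrand is a product of $r+1$ exponentials and $r$ factors $\ad^{\alpha_i}R$, with $\sum\alpha_i=\alpha$. So \eqref{Phi} yields $\|\ad^\alpha P_\eps\|\le C\eps^{-\sigma(1+6|\alpha|)}$. Hence
\begin{equation}\label{m1}
|t_\eps(\xi,\zeta)|\le C\eps^{-\sigma}\big(\eps^{6\sigma}|\xi-\zeta|\big)^{-k}\qquad(\xi\ne\zeta,\ k\ge1).
\end{equation}
Next, each term of $\Delta^k$ contains $2k$ factors $\rho^{-1}$ or $a^{ij}$, on which at most $2k$ derivatives fall. By the spectral theorem,
\begin{equation}\label{m2}
\|(P_\eps-1)u\|_{L^2}\le C\eps^{2k-\sigma}\|\Delta^ku\|_{L^2}\le C\eps^{2k(1-2\sigma)-\sigma}\|u\|_{H^{2k}} .
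\end{equation}
In the region of \eqref{off} we have $\jb\xi+\jb\zeta\le C|\xi-\zeta|$. So \eqref{off} follows from \eqref{m1} if $|\xi-\zeta|\ge\eps^{-1/2}$, and from \eqref{m2} otherwise, in both cases with large $k$.

The operator $W=W(g_\eps,\eps,\sqrt\eps)$ is uniformly bounded on $L^2(\rho\,dx)$, and it moves supports by at most $\eps^{1/4}$. Since $|\nabla\log\rho|\le C\eps^{-3\sigma}$, the weight $\rho$ is constant up to a factor $2$ on sets of diameter $O(\eps^{1/4})$. Decomposing $\TT^n$ into cubes of that size, we see that $W$, and hence $P_\eps$, is uniformly bounded on $L^2$.

Finally, let $\Pi_j$ project onto the frequencies $2^j\le\jb\xi<2^{j+1}$. By \eqref{off}, $P_\eps-1$ equals $\sum_{|i-j|\le1}\Pi_i(P_\eps-1)\Pi_j$ up to a negligible kernel. Each term has $L^2$-norm at most $C\eps^k2^{2kj}$, by the preceding paragraph if $k=0$ and by \eqref{m2} if $k\ge1$. This proves \eqref{sob}.
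\end{proof}

\begin{prop}\label{suff}
The net \eqref{Tdef} satisfies \textup{(A)--(F)} and commutes with every local transformation that preserves $g$.
\end{prop}
\begin{proof}
Proposition \ref{natural} gives (A), the commutation property, and the inclusion $\supp\iota_T(w)\subseteq\supp w$. Estimate \eqref{sob} gives (B) and (D), and (B) gives the opposite inclusion of supports.

Let $(x_0,\xi_0)\notin\WF(w)$. After multiplying by a cutoff, we may regard $w$ as a distribution on $\TT^n$ whose Fourier coefficients decay rapidly in an open cone $V_1\ni\xi_0$. Write $w=w'+w''$, where $w'$ comprises the frequencies in $V_1$. Then $w'$ is smooth, so $P_\eps w'$ is bounded in $C^\infty$ by \eqref{sob}. The Fourier coefficients of $P_\eps w''$ are polynomially bounded by \eqref{sob}, and rapidly decreasing in each closed subcone of $V_1$ by \eqref{off}, uniformly in $\eps$. Multiplication by $\varphi$ convolves these coefficients with $\hat\varphi$. Hence, for all $\varphi$ supported near $x_0$ and a smaller cone $V$,
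\begin{equation}\label{uniform}
\sup_{\xi\in V}\jb\xi^l|\widehat{\varphi T_\eps w}(\xi)|=O(1)\qquad\text{for all }l .
\end{equation}
In particular $(x_0,\xi_0)\notin\WF_g(\iota_T(w))$.

Conversely, assume \eqref{wfg} for $u_\eps=T_\eps w$. As in \cite[Th.\ 3.10]{DHK}, we couple $\eps$ to the frequency. By \eqref{sob} there is $N'$ such that, for $\xi\in V$ and small $\eps$,
\[
|\widehat{\varphi w}(\xi)|\le C\eps\jb\xi^{N'}+C_l\eps^{-N}\jb\xi^{-l}.
\]
Take $\eps=\jb\xi^{-p}$, with first $p$ and then $l$ large. This shows that $(x_0,\xi_0)\notin\WF(w)$, and proves (E).

For (F), let $w=w_1+w_2$ as before Definition \ref{optimal}. Then $T_\eps w_1$ is bounded in $H^s_{\mathrm{loc}}$ by \eqref{sob}, and $w_2$ satisfies \eqref{uniform}. The converse follows from (B) and Fatou's lemma.
\end{proof}

\subsection{The metric defined by a regularization}
We now go in the opposite direction. As in \cite{BBG}, we obtain a metric by using a kernel to map $M$ into an $L^2$-space. Here the measure must also be built from the kernel.

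\begin{prop}\label{nec}
Let $(T_\eps)$ be a net of smoothing operators satisfying \textup{(A)}, \textup{(D)} and $\supp\iota_T(w)\subseteq\supp w$. Then there is a generalized Riemannian metric preserved by every local transformation that commutes with $(T_\eps)$.
\end{prop}
\begin{proof}
Let $E$ be the Banach space of $H^{-k}$-distributions supported in a fixed compact set. Consider the norm of $T_\eps:E\to C^k(K)$. If it were not moderate, it would exceed $\eps_j^{-2j}$ along a sequence $\eps_j\to0$. The uniform boundedness principle, applied to $\eps_j^jT_{\eps_j}$, would then contradict (A). In the same way, a net of operators that is negligible on each element of $E$ is negligible in norm. We test on derivatives of point masses and obtain three facts about the kernel $\K_\eps$ of $T_\eps$. It is moderate. It is negligible off the diagonal. If $f:U\to U'$ commutes with $(T_\eps)$, then $(f\times f)^*\K_\eps-\K_\eps$ is negligible on $U\times U$.

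Multiply $\K_\eps$ by a fixed properly supported function equal to $1$ near the diagonal. This is a negligible change. For $v\in T_xM$ let $\partial_v\K_\eps$ be the derivative in the first variable, which is a density on $M$, and put
\[
\|v\|_\eps=\int_M|\partial_v\K_\eps| .
\]
For $u\in\D(M)$ we have $|\partial_vT_\eps u|\le\|v\|_\eps\sup|u|$. Apply (D) to finitely many functions $u$ whose differentials span the cotangent spaces over a given compact set. On this set we get
\[
c|v|\le\|v\|_\eps\le\eps^{-N}|v| .
\]
Let $\nu_\eps$ be the continuous density that gives volume $1$ to the unit balls of $\|\cdot\|_\eps$. Its ratio to the volume density of $g_0$ lies locally between a positive constant and a power of $1/\eps$. Define
\[
g_\eps(v,v)=\int_M\Big|\frac{\partial_v\K_\eps}{\nu_\eps}\Big|^2\nu_\eps .
\]
This is smooth in $x$ and moderate, since $\nu_\eps$ is never differentiated. For $x$ in a compact set the integrand is supported in a fixed compact set $K'$. The Cauchy--Schwarz inequality gives $\|v\|_\eps^2\le\nu_\eps(K')\,g_\eps(v,v)$. Thus $g$ is a generalized Riemannian metric.

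Let $f$ commute with $(T_\eps)$. For $x$ in a compact subset of $U$, both integrals may be restricted, with negligible error, to a compact neighborhood of that subset in $U$. The same holds at $f(x)$ with the image neighborhood. The invariance of the kernel now shows that $\|df(v)\|_\eps/\|v\|_\eps=1+O(\eps^m)$ for all $m$, locally uniformly. The same follows for $f^*\nu_\eps/\nu_\eps$, and so $f^*g_\eps-g_\eps$ is negligible.
\end{proof}

\subsection{Taming an invariant metric}
The exponents of the metric just constructed may grow arbitrarily fast with the order of differentiation and with the compact set. To apply Proposition \ref{suff} we must remove both dependencies without losing any symmetry. Fix a set $\Gamma$ of local transformations. On the manifold under consideration, $K_1,K_2,\dots$ is an exhaustion by compact sets with $K_j\subseteq\operatorname{int}K_{j+1}$, and $K_0=\emptyset$.

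\begin{lem}\label{lower}
If a set of local transformations of $X$ preserves a generalized Riemannian metric $g$, then it preserves one with $\tilde g_\eps\ge\eps g_0$ on all compact sets.
\end{lem}
\begin{proof}
Put $\eta_j=8^{-j}$ and $D_j=1-2^{-j}$. Let $g^{(j)}$ be a reparametrization of $g$ with $\eps^{\eta_j}g_0\le g^{(j)}\le\eps^{-\eta_j}g_0$ on $K_j$. Choose a smooth $\vartheta\ge0$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set $\tilde g_1=g^{(1)}$ and
\[
\tilde g_j=\tilde g_{j-1}+\vartheta\big(\eps^{D_j}\tr_{\tilde g_{j-1}}g^{(j)}\big)\,g^{(j)} .
\]
These are invariant generalized metrics, and $\tilde g_j\ge\frac12\eps^{D_j}g^{(j)}$ everywhere. Hence $\tilde g_j\ge\eps g_0$ on $K_j$. On $K_{j-1}$ the trace is $O(\eps^{-D_{j-1}-\eta_{j-1}-\eta_j})=o(\eps^{-D_j})$, so $\tilde g_j=\tilde g_{j-1}$ there for small $\eps$. A diagonal net has the required properties.
\end{proof}

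The next proof uses repeated smoothing at finer and finer scales, as in Nash's iteration \cite{N}. Here the scales stay above $\eps^2$, and all smoothing operators are equivariant.

\begin{prop}\label{tame}
If $\Gamma$ preserves a generalized Riemannian metric $g$ on $M$, then it preserves a tame one.
\end{prop}
\begin{proof}
\emph{Step 1: reduction to scalar functions.} Let $X=(T^*M\setminus0)/\R_+$ and $d=2n-1$. Each $f\in\Gamma$ lifts to $T^*M$ and to $X$, and we write $\tilde f$ for both lifts. Identify $X$ with the unit cosphere bundle of $g_\eps$, and give it the Sasaki metric of $g_\eps$. This construction is natural. The coefficients of the Sasaki metric and of its inverse are smooth functions of the $1$-jet of $g_\eps$, and they and their derivatives are polynomially bounded in $g_\eps^{\pm1}$ and $\partial g_\eps$. So the lifts preserve a generalized Riemannian metric $\tilde g$ on $X$. By Lemma \ref{lower} we may assume $\tilde g_\eps\ge\eps g_0$ on compact sets.

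Write $\ell=\log(1/\eps)$. Let $\mathcal A$ be the set of moderate real nets $\psi$ on $X$ with two properties: $\psi=O(\ell)$ on each compact set, and $p=e^\psi|\xi|_{g_0}$ is invariant, in the sense that $\log(p\circ\tilde f/p)$ is negligible for all $f\in\Gamma$. The set $\mathcal A$ contains $\psi^0=\log(|\xi|_{g_\eps}/|\xi|_{g_0})$ and its reparametrizations. The difference of two elements of $\mathcal A$ is an invariant function modulo negligible nets. Conversely, adding to an element of $\mathcal A$ a moderate invariant real function that is locally $O(\ell)$ gives an element of $\mathcal A$.

\emph{Step 2: iteration.} Put $b_j=2-2^{-j}$ and $k_j=2^{j+2}(j+4d+2)$. We construct $\psi_j\in\mathcal A$ such that
\begin{gather}
\|\psi_j\|_{C^0(K_j)}\le b_j\ell,\qquad\|\psi_j\|_{C^k(K_j)}\le\eps^{-b_jk}\quad(1\le k\le k_j),\label{it1}\\
\|\psi_j-\psi_{j-1}\|_{C^0(K_{j-2})}\le\eps^j\qquad(j\ge2).\label{it2}
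\end{gather}
For $\psi_1$ take a reparametrization of $\psi^0$. Given $\psi_{j-1}$, set $\eta=2^{-j}/10$ and $L=b_{j-1}+5\eta$, so that $b_j=L+5\eta$. Choose a reparametrization $\psi'$ of $\psi^0$ with
\[
\|\psi'\|_{C^0(K_j)}\le\eta\ell,\qquad\|\psi'\|_{C^{k_j}(K_j)}\le\eps^{-\eta}.
\]
Let $W$ be the net given by Proposition \ref{finite} for $\tilde g$, $K_j$, $k_j$, $L$, $\eta$. Let $\kappa\in\D(\R)$ be real, with $\kappa(t)=t$ for $|t|\le b_{j-1}+2\eta$ and $|\kappa|\le b_{j-1}+3\eta$. Define
\[
v=\psi_{j-1}-\psi',\qquad\psi_j=\psi'+\ell\,\kappa(Wv/\ell).
\]
By Proposition \ref{natural}, $Wv$ is moderate and invariant on all of $X$. So $\psi_j\in\mathcal A$, and the first bound in \eqref{it1} is clear. Since $v=O(\ell)$ on $K_{j+1}$, estimate \eqref{fin1} gives
\[
\|Wv\|_{C^k(K_j)}\le\eps^{-(L+2\eta)k}\qquad(1\le k\le k_j).
\]
The chain rule yields the second bound in \eqref{it1}.

For $k=k_{j-1}$ we have $\|v\|_{C^k(K_{j-1})}\le2\eps^{-b_{j-1}k}$ and $5\eta k=j+4d+1$. Hence \eqref{fin2} gives
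\[
\|Wv-v\|_{C^0(K_{j-2})}\le2\eps^{5\eta k-4d-\eta}\le\eps^j .
\]
In particular $|Wv|\le(b_{j-1}+2\eta)\ell$ on $K_{j-2}$. So $\psi_j-\psi_{j-1}=Wv-v$ there, which proves \eqref{it2}.

Let $\psi$ be a diagonal net of the $\psi_j$. On every compact set, $|\psi|\le2\ell$ and $\|\psi\|_{C^k}\le\eps^{-2k}$ for each $k\ge1$. Moreover $|\psi-\psi_j|\le\eps^j$ on $K_{j-1}$. For fixed $f\in\Gamma$ and a fixed compact set in the domain of $\tilde f$, the invariance defect of $\psi$ is therefore $O(\eps^j)$ for every $j$. Thus $\psi\in\mathcal A$.

\emph{Step 3: return to a metric.} With $p=e^\psi|\xi|_{g_0}$ we use the Binet--Legendre formula (cf.\ \cite{MT}):
\[
\bar g(v,v)=\frac{\int_{p\le1}\xi(v)^2\,d\xi}{\int_{p\le1}d\xi}
=\frac n{n+2}\,\frac{\int\omega(v)^2e^{-(n+2)\psi(\omega)}\,d\omega}{\int e^{-n\psi(\omega)}\,d\omega}.
\]
Here $v\in T_xM$, $\xi\in T_x^*M$, and $\omega$ runs over the $g_0$-unit sphere of $T^*_xM$. The second expression shows that $\bar g\ge c\,\eps^{4n+4}g_0$ locally and that $\bar g$ is tame. The first is natural in $p$, and it changes by a factor $1+O(\eps^m)$ when $p$ does. Hence $\Gamma$ preserves $\bar g$.
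\end{proof}

\subsection{The main theorem}
Combining these results, we arrive at the characterization.

\begin{theo}\label{main}
Let $M$ be a smooth manifold and $\Gamma$ an arbitrary set of diffeomorphisms between open subsets of $M$. The following are equivalent.
\begin{enumerate}
\item[(i)] Some net of smoothing operators satisfying \textup{(A)}, \textup{(D)} and $\supp\iota_T(w)\subseteq\supp w$ commutes with all elements of $\Gamma$.
\item[(ii)] Some optimal regularization process that preserves Sobolev wavefront sets commutes with all elements of $\Gamma$.
\item[(iii)] $\Gamma$ preserves a generalized Riemannian metric.
\end{enumerate}
\end{theo}
\begin{proof}
Clearly (ii) implies (i). Proposition \ref{nec} shows that (i) implies (iii). Propositions \ref{tame} and \ref{suff} show that (iii) implies (ii).
\end{proof}

Thus preservation of wavefront sets never costs any symmetry. For a smooth metric we obtain the following extension of \cite[Th.\ 3.11]{DHK}.

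\begin{theo}\label{riem}
On any Riemannian manifold $(M,g)$, not necessarily complete or orientable, \eqref{Tdef} with $g_\eps=g$ is an optimal regularization process that preserves Sobolev wavefront sets. The sheaf embedding $\iota_T$ commutes with local isometries between Riemannian manifolds, and with properly supported pseudodifferential operators that commute with $\Delta$. If $M$ is complete and orientable, it is the embedding of \cite{DHK} for the same function $F$.
\end{theo}
\begin{proof}
A constant net satisfies \eqref{sigma}, so Proposition \ref{suff} applies. Naturality under local isometries follows from Lemma \ref{local}.

Let $\Psi$ be properly supported and commute with $\Delta$, and let $u\in\D(M)$ be supported in a fixed compact set. For small $|s|$, $\Psi\cos(s\sqrt\Delta)u$ is a compactly supported solution of the wave equation with data $(\Psi u,0)$. Hence $\Psi T_\eps u=T_\eps\Psi u$ for small $\eps$, with a threshold independent of $u$. This passes to distributions by density and locality.

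Finally, the operator of \cite{DHK} differs from $W(g,\eps,\sqrt\eps)$ by $F_\eps'(\eps\sqrt\Delta)$, for a net $(F_\eps')$ that is negligible in $\mathcal S(\R)$. By the spectral theorem and local elliptic regularity, this difference has a negligible kernel.
\end{proof}

For a single smooth metric, (F) could also be derived from the pseudodifferential nature of $F(\eps\sqrt\Delta)$, see \cite[Ch.\ XII]{T}. The necessity part of Theorem \ref{main} gives the following obstruction.

\begin{cor}\label{isotropy}
Let $\Gamma$ satisfy the conditions of Theorem \ref{main}, and let $x\in M$. Then the differentials $df_x$ of all $f\in\Gamma$ fixing $x$ preserve a common inner product on $T_xM$. Consequently, a transitive Lie group action commutes with an optimal regularization process if and only if it preserves a smooth Riemannian metric.
\end{cor}
\begin{proof}
The invariant quadratic forms on $T_xM$ are the common kernel of finitely many of the linear maps $q\mapsto(df_x)^*q-q$. So $g_\eps(x)$ is negligibly close to an invariant form. Since $g_\eps(x)\ge\eps^Ng_0(x)$, this form is positive definite for small $\eps$. For a transitive action, it extends to an invariant metric. The converse is Theorem \ref{riem}.
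\end{proof}

For instance, no optimal process on Minkowski space commutes with even one nontrivial boost, and none on the round sphere is conformally invariant. The loss of Lorentzian symmetry in \cite{DHK2} therefore cannot be avoided in general.

\begin{remark}\label{smoothpar}
In \cite{DHK} nets depend smoothly on $\eps$. To achieve this, take a smooth partition of unity $(\vartheta_j)_{j\ge0}$ on $(0,1]$ with $\supp\vartheta_j\subseteq(2^{-j-1},2^{-j+1})$, and replace $T_\eps$ by $\sum_j\vartheta_j(\eps)T_{2^{-j}}$. The conclusions of Proposition \ref{natural} and Lemma \ref{matrix} persist, and hence so does Proposition \ref{suff}. Metrics can be interpolated in the same way. In Theorem \ref{riem} it suffices to choose $\chi_\eps$ smooth in $\eps$.
\end{remark}

\section{Actions of Lie groups}\label{groupsec}

Let $G$ be a second countable Lie group acting smoothly on $M$. Countable discrete groups are allowed. We now express the conditions of Theorem \ref{main} in terms of the action alone. For a diffeomorphism $\gamma$, let $|j^k_x\gamma|$ be the largest norm of the derivatives of orders $1,\dots,k$ of $\gamma$ at $x$, in $g_0$-normal coordinates at $x$ and $\gamma x$.

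\begin{definition}
Let $S\subseteq G$ and $K\subseteq M$ be compact. An \emph{$(S,K)$-chain} of length $l\ge0$ from $x$ is a sequence $s_1,\dots,s_l\in S$ such that the points $x,\,s_1x,\dots,\,s_l\cdots s_1x$ all lie in $K$. Its \emph{product} is $\gamma=s_l\cdots s_1$. Let $\beta_k(S,K;l)$ be the supremum of $|j_x^k\gamma|$ over all such chains of length at most $l$. The action has \emph{subpolynomial growth} if
\[
\beta_k(S,K;l)=O(l^\theta)\qquad(l\to\infty)
\]
for all $S$, $K$, $k\ge1$ and $\theta>0$.
\end{definition}

If $M$ is compact and $G$ is finitely generated, this says that $\|\gamma\|_{C^k}=O(|\gamma|^\theta)$ for all $k$ and $\theta>0$, where $|\gamma|$ is the word length.

\subsection{From an invariant metric to slow growth}

\begin{prop}\label{gnec}
If $G$ preserves a generalized Riemannian metric $g$, then the action has subpolynomial growth.
\end{prop}
\begin{proof}
We first show that the invariance is uniform on $S$. Fix $k$ and $m$. The closed sets
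\[
\{s\in G:\ \|s^*g_\eps-g_\eps\|_{C^k(K)}\le\eps^m\text{ for all }\eps<1/j\},\qquad j\in\mathbb N,
\]
cover $G$. By Baire's theorem one of them contains a nonempty relatively compact open set $O$. Cover $S$ by finitely many translates $tO$, and use
\[
(to)^*g_\eps-g_\eps=o^*(t^*g_\eps-g_\eps)+(o^*g_\eps-g_\eps).
\]
It follows that $\sup_{s\in S}\|s^*g_\eps-g_\eps\|_{C^k(K)}=O(\eps^m)$.

For $x\in K$ choose a normal parametrization $e_x$ for $g_\eps$, with $e_x(0)=x$. In a fixed chart, its $k$-jet at $0$ is a polynomial in the chosen orthonormal frame and in the $k$-jets of $g_\eps^{\pm1}$ at $x$. So the $k$-jets of $e_x$ and $e_x^{-1}$ are $O(\eps^{-N})$, uniformly on $K$. If $s\in S$ and $x,sx\in K$, then $s^{-1}\circ e_{sx}$ is a normal parametrization at $x$ for $s^*g_\eps$. Its frame is negligibly close to a $g_\eps$-orthonormal one. Hence the $k$-jet of $e_{sx}^{-1}\circ s\circ e_x$ is negligibly close to an element of the orthogonal group $\mathrm O(n)$, uniformly in $s$ and $x$.

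Such jets act linearly, by composition, on polynomials modulo terms of degree greater than $k$. Give this space an $\mathrm O(n)$-invariant inner product. For any $m$, each of the jets above acts with norm at most $1+\eps^m$, if $\eps$ is small. For a chain of length at most $\eps^{-m}$ with product $\gamma$, the jet of $e_{\gamma x}^{-1}\circ\gamma\circ e_x$ therefore acts with norm at most $3$. Returning to $g_0$-normal coordinates, we get $|j^k_x\gamma|\le C\eps^{-N'}$, with $N'$ independent of $m$. Thus $\beta_k(S,K;l)=O(l^{N'/m})$ for every $m$.
\end{proof}

\subsection{From slow growth to an invariant metric}
Slow growth is known to produce almost invariant structures for amenable groups, by averaging (see e.g.\ \cite{BN}). It produces invariant metrics for groups with strong property (T) acting on compact manifolds (\cite{BFH}). To treat all groups and noncompact manifolds, we average in a unitary representation. The argument is a quantitative form of the convexity proof of the mean ergodic theorem \cite{AB}.

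\begin{prop}\label{gsuff}
If the action has subpolynomial growth, then $G$ preserves a generalized Riemannian metric.
\end{prop}
\begin{proof}
Fix compact sets $S=S^{-1}$ and $K$, and integers $k,m\ge1$. It suffices to find, for small $\eps$, a metric $g$ with
\begin{equation}\label{goal}
\|g^{\pm1}\|_{C^k(K)}\le\eps^{-1},\qquad|(s^*g-g)(x)|\le\eps^m\quad(s\in S,\ x\in K\cap s^{-1}K).
\end{equation}
Indeed, we may then let $S$ and $K$ exhaust $G$ and $M$, let $k=m\to\infty$, and pass to a diagonal net.

Let $K_i$ now denote the closed $i$-neighborhood of $K$. Let $l$ be large and put
\[
\Lambda=\max\{\beta_{k+1}(S,K_3;l),\log l\}.
\]
Then $\Lambda\to\infty$ and $\Lambda=l^{o(1)}$. The constants $C$ below do not depend on $l$.

\emph{Step 1: chains near a chain.} Let $\gamma$ be the product of an $(S,K_2)$-chain of length at most $l$ from $x$. Then
\begin{equation}\label{ball}
|j_y^{k+1}\gamma|\le\Lambda\quad\text{if }\dist(x,y)<1/\Lambda,
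\end{equation}
and the same holds for $\gamma^{-1}$ near $\gamma x$. To see this, move the starting point along a minimizing geodesic from $x$ to $y$. As long as the chain stays in $K_3$, all partial products have differentials of norm at most $\Lambda$. So its points move by less than $1$, and remain in the interior of $K_3$. Hence it never leaves $K_3$. For $\gamma^{-1}$, reverse the chain.

\emph{Step 2: a convex family.} Let $G$ act on $T^*M$ by cotangent lifts, and write $z=(y,\xi)\in T^*M$. Give $M\times T^*M$ the product of the $g_0$-volume and the Liouville measure. If $J_\gamma$ is the Jacobian of $\gamma$, then
\[
U_\gamma u(x,z)=J_\gamma(x)^{1/2}u(\gamma x,\gamma z)
\]
is unitary on $L^2(M\times T^*M)$. Let $\chi$ be smooth, with $0\le\chi\le1$, equal to $1$ on $[0,\frac12]$ and to $0$ near $[1,\infty)$. Put
\[
u_0(x,z)=1_{K_2}(x)\,\chi(\Lambda^2\dist(x,y))\,\chi(|\xi|),\qquad\text{so that }\|u_0\|\le C .
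\]
Let $\mathcal C_j$ be the set of measurable $u$ with the following property. For $x\notin K_2$, $u(x,\cdot)=0$. For $x\in K_2$, $u(x,\cdot)$ is a convex combination of functions $U_\gamma u_0(x,\cdot)$, where $\gamma$ runs over products of $(S,K_2)$-chains from $x$ of length at most $j$. By \eqref{ball}, for $u\in\mathcal C_l$ and $x\in K_2$:
\begin{enumerate}
\item[(a)] $u(x,z)=0$ unless $\dist(x,y)<1/\Lambda$ and $|\xi|\le\Lambda$;
\item[(b)] $u(x,z)\ge\Lambda^{-n/2}$ if $\dist(x,y)\le\frac12\Lambda^{-3}$ and $|\xi|\le\frac12\Lambda^{-1}$;
\item[(c)] $\|u(x,\cdot)\|_{C^k}\le\Lambda^C$.
\end{enumerate}

\emph{Step 3: decreasing the norm.} For $s\in S$ let $A_s=K_2\cap s^{-1}K_2$, and define $D_s=1_{A_s}(x)(U_s-1)$ and $V_s=1-\frac14D_s^*D_s$. Since $sA_s=A_{s^{-1}}$,
\[
V_su=u+\tfrac14 1_{A_s}(U_su-u)+\tfrac14 1_{A_{s^{-1}}}(U_{s^{-1}}u-u).
\]
So $V_s$ maps $\mathcal C_j$ into $\mathcal C_{j+1}$. As $\|D_s\|\le2$, we also have
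\[
\|V_su\|^2\le\|u\|^2-\tfrac14\|D_su\|^2 .
\]
Start with $u=u_0$. As long as some $s\in S$ has $\|D_su\|^2>4\|u_0\|^2/l$, replace $u$ by $V_su$. This stops after at most $l$ steps. We end with $u\in\mathcal C_l$ such that
\begin{equation}\label{almost}
\|u\|\le C,\qquad\|D_su\|\le Cl^{-1/2}\quad\text{for all }s\in S .
\end{equation}

\emph{Step 4: the metric.} Set $b(z)=\int_Mu(x,z)^2\,dx$. By (a)--(c), over $K_1$ this function is smooth and supported in $|\xi|\le\Lambda$. It satisfies $\|b\|_{C^k}\le\Lambda^C$, and $b\ge\Lambda^{-C}$ for $|\xi|\le\frac12\Lambda^{-1}$.

Let $s\in S$ and $y_0\in K\cap s^{-1}K$. Let $B$ be a ball about $y_0$, of a radius depending only on $S$ and $K$, with $B\cup sB\subseteq K_1$. A change of variables gives $b(sz)=\int(U_su)(x,z)^2\,dx$. For $z\in T^*B$ and large $l$, property (a) shows that both $u(x,z)$ and $U_su(x,z)$ vanish unless $x\in A_s$. By \eqref{almost},
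\[
\int_{T^*B}|b(sz)-b(z)|\,dz\le2\|u\|\,\|D_su\|\le Cl^{-1/2}.
\]
The integrand is $\Lambda^C$-Lipschitz, and $T^*B$ has dimension $2n$. Therefore
\[
|b(sz)-b(z)|\le\Lambda^Cl^{-1/(4n+2)}\qquad(z\in T^*_{y_0}M).
\]
Near $K$ define
\[
g(v,v)=\frac{\int_{T_y^*M}\xi(v)^2\,b(y,\xi)\,d\xi}{\int_{T_y^*M}b(y,\xi)\,d\xi}\qquad(v\in T_yM),
\]
and extend $g$ to a metric on $M$. The bounds on $b$ give $\|g^{\pm1}\|_{C^k(K)}\le\Lambda^C$. The formula is natural in $b$, so $|s^*g-g|\le\Lambda^Cl^{-1/(4n+2)}$ on $K\cap s^{-1}K$. Taking $l=\lceil\eps^{-(4n+2)(m+1)}\rceil$, we have $\Lambda=\eps^{-o(1)}$, and \eqref{goal} follows.
\end{proof}

Theorem \ref{main} and Propositions \ref{gnec} and \ref{gsuff} together give the dynamical criterion.

\begin{theo}\label{growth}
A smooth action of a second countable Lie group on a manifold commutes with an optimal regularization process if and only if it has subpolynomial growth. In that case the process can be chosen to preserve Sobolev wavefront sets.
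\end{theo}

We do not know whether it suffices to impose the growth condition on first derivatives.

\subsection{A symmetry that is not an isometry}
Generalized metrics cannot be replaced by smooth ones in Theorem \ref{main}. We show this with a skew product over a Liouville rotation, a standard source of slowly growing maps (cf.\ \cite{P}).

\begin{eg}\label{skew}
Let $q_1=2$, $q_{j+1}=2^{q_j}$ and $\alpha=\sum_j1/q_j$. Then $\alpha$ is irrational and $\dist(q_j\alpha,\Z)\le2q_j2^{-q_j}$. For $l\in\Z$, the series
\[
u_l(x)=\sum_j\big(\cos2\pi q_j(x+l\alpha)-\cos2\pi q_jx\big)
\]
therefore converges in $C^\infty(\R/\Z)$. The diffeomorphism $f(x,y)=(x+\alpha,y+u_1(x))$ of $\R^2/\Z^2$ has iterates $f^l(x,y)=(x+l\alpha,y+u_l(x))$. Splitting the sum at $q_j=2\log_2|l|$, we find
\[
\|u_l\|_{C^k}\le C\sum_jq_j^k\min\{1,|l|q_j2^{-q_j}\}=O(\log^{k+1}|l|).
\]
By Theorem \ref{growth}, $f$ commutes with an optimal regularization process. On the other hand, the Fourier coefficient of $u_l'$ at frequency $q_j$ has modulus $\pi q_j|e^{2\pi ilq_j\alpha}-1|$, which exceeds $q_j$ for suitable $l$. So the differentials $df^l$ are unbounded, and $f$ preserves no continuous Riemannian metric.
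\end{eg}

\begin{thebibliography}{99}
\bibitem{AB} L.~Alaoglu, G.~Birkhoff, \emph{General ergodic theorems}, Ann. of Math. 41 (1940), 293--309.
\bibitem{B} R.~Beals, \emph{Characterization of pseudodifferential operators and applications}, Duke Math. J. 44 (1977), 45--57.
\bibitem{BBG} P.~B\'erard, G.~Besson, S.~Gallot, \emph{Embedding Riemannian manifolds by their heat kernel}, Geom. Funct. Anal. 4 (1994), 373--398.
\bibitem{BN} J.~Bochi, A.~Navas, \emph{A geometric path from zero Lyapunov exponents to rotation cocycles}, arXiv:1112.0397.
\bibitem{BFH} A.~Brown, D.~Fisher, S.~Hurtado, \emph{Zimmer's conjecture: subexponential growth, measure rigidity, and strong property (T)}, arXiv:1608.04995.
\bibitem{CGT} J.~Cheeger, M.~Gromov, M.~Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.
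\bibitem{D} S.~Dave, \emph{Geometrical embeddings of distributions into algebras of generalized functions}, arXiv:0709.2039.
\bibitem{D2} S.~Dave, \emph{Rapidly converging approximations and regularity theory}, arXiv:0906.1374.
\bibitem{DHK} S.~Dave, G.~H\"ormann, M.~Kunzinger, \emph{Optimal regularization processes on complete Riemannian manifolds}, arXiv:1003.3341.
\bibitem{DHK2} S.~Dave, G.~H\"ormann, M.~Kunzinger, \emph{Geometric regularization on Riemannian and Lorentzian manifolds}, arXiv:1107.0010.
\bibitem{DD} J.~W.~de Roever, M.~Damsma, \emph{Colombeau algebras on a $C^\infty$-manifold}, Indag. Math. (N.S.) 2 (1991), 341--358.
\bibitem{GKOS} M.~Grosser, M.~Kunzinger, M.~Oberguggenberger, R.~Steinbauer, \emph{Geometric Theory of Generalized Functions with Applications to General Relativity}, Kluwer, 2001.
\bibitem{H} L.~H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997.
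\bibitem{KS1} M.~Kunzinger, R.~Steinbauer, \emph{Foundations of a nonlinear distributional geometry}, arXiv:math/0102019.
\bibitem{KS2} M.~Kunzinger, R.~Steinbauer, \emph{Generalized pseudo-Riemannian geometry}, arXiv:math/0107057.
\bibitem{MT} V.~S.~Matveev, M.~Troyanov, \emph{The Binet--Legendre metric in Finsler geometry}, Geom. Topol. 16 (2012), 2135--2170.
\bibitem{N} J.~Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. 63 (1956), 20--63.
\bibitem{PSV} S.~Pilipovi\'c, D.~Scarpal\'ezos, J.~Vindas, \emph{Regularity properties of distributions through sequences of functions}, arXiv:1201.1412.
\bibitem{P} L.~Polterovich, \emph{Slow symplectic maps, continued fractions, and related stories}, Fields Inst. Commun. 35 (2003), 165--173.
\bibitem{T} M.~E.~Taylor, \emph{Pseudodifferential Operators}, Princeton University Press, 1981.
\end{thebibliography}

\end{document}
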